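\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
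\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\Mps}{\Mbar{}_3^{\ps}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\title{Pseudostable curves and the Chow ring of $\Mbar_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Intersection theory on the moduli of stable curves began with Mumford
\cite{Mum}, who determined the rational Chow ring in genus $2$. Faber
\cite{Fab} did the same in genus $3$.

The equivariant theory of Edidin and Graham \cite{EG} defines these rings over
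$\ZZ$, where they also record torsion coming from automorphisms. The integral
ring of $\Mbar_2$ was found by Larson \cite{Lar} and again by Di Lorenzo and
Vistoli \cite{DLV}, that of $\Mbar_{2,1}$ by Di Lorenzo, Pernice and Vistoli
\cite{DLPV}, and that of $\cM_3$, over $\mathbb C$, by Bishop \cite{Bis}.
Pernice \cite{Per,Per2} computed the Chow ring of $\Mbar_3$ after inverting
$6$. His is the only earlier proof we know of.

This paper gives a shorter proof of Pernice's theorem. Let $\lambda_i$ be the
Chern classes of the Hodge bundle $\HH$, let $H$ be the class of the closed
hyperelliptic locus, and let $\delta_1,\delta_{1,1},\delta_{1,1,1}$ be the
classes of the loci of curves with at least one, two and three separating nodes.

\begin{theorem*}
Over any field of characteristic different from $2,3,5,7$, the Chow ring of
$\Mbar_3$ with coefficients in $\ZZ[1/6]$ is
\[
\ZZ[1/6][\lambda_1,\lambda_2,\lambda_3,\delta_1,\delta_{1,1},\delta_{1,1,1},H]/J .
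\]
The ideal $J$ is generated by the thirteen relations of
Theorem~\ref{thm:main}, of which $1,5,6,1$ lie in codimension $2,3,4,5$
respectively. It is also generated by the fifteen relations of
\cite[Theorem 3.4.1]{Per}, of which $1,5,8,1$ lie in these codimensions.
\end{theorem*}

The proof uses neither Faber's theorem nor any result of \cite{Per,Per2,DLPV},
and its calculations are short enough to do by hand.

\subsection*{Pseudostable curves and the strategy of the proof}

Pernice embeds $\Mbar_3$ in a stack of curves with singularities up to $A_7$
and develops the theory of its hyperelliptic locus. He glues the Chow ring of
this stack from those of five strata. He then removes the singularities
$A_2,\dots,A_7$ one at a time, computing each relation on each stratum.

We contract $\Mbar_3$ instead of enlarging it. Replacing elliptic tails by cusps
gives the Hassett--Hyeon morphism $T\colon\Mbar_3\to\Mps$ to Schubert's stack of
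pseudostable curves. The proof then has three steps.
\begin{enumerate}
\item Every pseudostable curve of genus $3$, hyperelliptic or not, is a complete
intersection of type $(2,4)$ in $\PP(1,1,1,2)$. Hence $\Mps$ has the Chow ring
of an open set in one representation of $\GL_3\times\gm$, and nothing has to be
glued.
\item The complement of that open set need not be stratified by singularity
type. Its ideal comes from two pushforwards along a $\PP^2$-bundle, one for
singular conics and one for cusps.
\item The Chow ring of $\Mbar_3$ is a direct sum of four cyclic modules over that
of $\Mps$, generated by $1,\delta_1,\delta_{1,1},\delta_{1,1,1}$. Relations pull
back along $T$, so no boundary corrections have to be computed.
\end{enumerate}

Several ingredients are borrowed. The model in (1) is familiar from the theory
of genus $3$ fibrations; see \cite{CP}. Excision from a representation through
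incidence varieties is the method of \cite{Vis,Lar,DLFV}. The generators and the
stratification by separating nodes are Pernice's. Step (3) is a blow-up formula
of the kind used in genus one by Inchiostro \cite{Inc} and by Battistella and Di
Lorenzo \cite{BDL}, and proved for smooth centres by Arena and Obinna \cite{AO}.
Our centre crosses itself, so we argue directly. The comparison of Hodge classes
under $T$ is due, rationally, to Cavalieri, Gallegos, Ross, Van Over and Wise
\cite{CGRVW}. Detecting torsion on test families is a device of \cite{Lar,Bis}.
The work closest to Section~\ref{sec:ps} is that of Ascher and Lee \cite{AL}.
They compute, by wall crossing from the GIT quotient, the rational Chow ring of
Hacking's stack of plane quartics, which has the same coarse space as $\Mps$.

\subsection*{Future prospects}

We invert $2$ and $3$ throughout, and the argument does not give the integral
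ring. The characteristics $5$ and $7$ are excluded because of
Lemmas~\ref{lem:points} and~\ref{lem:K1}, which are the statements to revisit if
one wants to include them.

\subsection*{Outline of the paper}

Section~\ref{sec:geom} describes the boundary strata, the morphism $T$ and the
complete intersection model. Section~\ref{sec:ps} computes the Chow ring of
$\Mps$. Section~\ref{sec:main} deduces that of $\Mbar_3$ and compares our
relations with Pernice's. The appendix proves a general injectivity lemma.

We work over a field $\kappa$ of characteristic $0$ or greater than $7$. We put
$\Lambda=\ZZ[1/6]$ and write $\CH$ for Chow groups with coefficients in
$\Lambda$. All stacks are quotient stacks, so the formulas of \cite{Ful} apply
to them by \cite{EG}. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $f$ is proper and representable, and its fibre over each
field-valued point has a closed point of degree at most $4$, then $f_*$ is
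surjective.
\end{itemize}
To see this, pass to the approximating spaces of \cite{EG}, take such a point
over the generic point of a subvariety, and note that $1,2,3,4$ are units in
$\Lambda$.

\section{Pseudostable curves and elliptic tails}\label{sec:geom}

This section collects the geometry we need. Its main result is
Proposition~\ref{prop:model}, which replaces $\Mps$ by a space of equations.

\subsection{The strata of elliptic tails}

Each separating node of a stable curve of genus $3$ cuts off an irreducible
subcurve of genus one, called a \emph{tail}. Distinct tails are disjoint. The
curves with a tail form a normal crossings divisor $\Delta_1$, with one branch
for each tail. Write $\delta_{(0)},\dots,\delta_{(3)}$ for
$1,\delta_1,\delta_{1,1},\delta_{1,1,1}$, and $\cU_k$ for the locus of curves
with exactly $k$ tails. Attaching $k$ tails defines a finite unramified morphism
\[
\xi_k\colon \cD_k:=\Mbar_{3-k,k}\times(\Mbar_{1,1})^k\longrightarrow\Mbar_3 .
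\]
It is an $S_k$-torsor over $\cU_k$, and $\xi_{k*}1=k!\,\delta_{(k)}$. The stack
$\Mbar_{1,1}$ is $[(\mathbb A^2\smallsetminus0)/\gm]$ with weights $4,6$, so
\begin{equation}\label{eq:kunneth}
\CH(\cD_k)=\CH(\Mbar_{3-k,k})[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2),
\end{equation}
where $t_j$ is the class $\lambda_1=\psi$ of the $j$-th tail.

The normal bundle of $\xi_k$ has Chern roots $d_j=-\psi_j-t_j$, where $\psi_j$ is
the $j$-th cotangent class of $\Mbar_{3-k,k}$. Let
$\delta'_{(i)}\in\CH(\Mbar_{3-k,k})$ be the class of the locus where the glued
curve has at least $i$ further tails. Put $\delta(z)=\sum\delta_{(i)}z^i$ and
$\delta'(z)=\sum\delta'_{(i)}z^i$. The excess intersection formula for the
strata of a normal crossings divisor (compare \cite[Appendix A]{GP}) reads
\begin{equation}\label{eq:excess}
\xi_k^*\delta(z)=\delta'(z)\,(1+d_1z)\cdots(1+d_kz).
\end{equation}
Set $p_n=\xi_{1*}(d_1^{n-1})$. Since $\xi_{1*}\delta'_{(i-1)}=i\,\delta_{(i)}$,
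the projection formula gives
$\delta(z)\cdot\xi_{1*}(1+d_1z)^{-1}=\frac{d}{dz}\delta(z)$. These are Newton's
identities:
\begin{equation}\label{eq:newton}
\begin{aligned}
p_1&=\delta_1, & p_3&=\delta_1p_2-\delta_{1,1}p_1+3\delta_{1,1,1},\\
p_2&=\delta_1^2-2\delta_{1,1},\qquad &
p_4&=\delta_1p_3-\delta_{1,1}p_2+\delta_{1,1,1}p_1 .
\end{aligned}
\end{equation}

\subsection{Pseudostable curves and the contraction morphism}

\begin{definition}
A connected reduced projective curve of arithmetic genus $3$ is
\emph{pseudostable} if its singularities are nodes and ordinary cusps, none of
its nodes is separating, and its dualizing sheaf is ample.
\end{definition}

These curves form a smooth, proper, irreducible Deligne--Mumford stack $\Mps$
(see \cite{Sch}, and \cite{CTV} for positive characteristic). Pluricanonical
embeddings make it a quotient stack. Let $\cR_n$ be the direct image of
$\omega^n$ from its universal curve. The $\cR_n$ are vector bundles compatible
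with base change. We put $E=\cR_1$ and define classes on $\Mps$ by
\begin{equation}\label{eq:classes}
c_i=c_i(E),\qquad H=c_1(\cR_2)-c_1(\Sym^2E),\qquad \ell=\tfrac12(c_1+H).
\end{equation}
Corollary~\ref{cor:H} will justify the name $H$.

The morphism in the next statement is that of \cite{HH}. We recall its
construction, so that it is available over $\kappa$.

\begin{proposition}\label{prop:T}
There is a morphism $T\colon\Mbar_3\to\Mps$, covered by a morphism $q$ of
universal curves which contracts each tail to a cusp and is an isomorphism
elsewhere on each fibre. Let $\cN$ be the line bundle on $\cD_1$ given by the
fibre of the dualizing sheaf at the distinguished cusp. Then $c_1(\cN)=-\psi_1$,
and there is an exact sequence
\begin{equation}\label{eq:hodge}
0\longrightarrow\HH\longrightarrow T^*E\longrightarrow\xi_{1*}\cN\longrightarrow0 .
\end{equation}
In particular $T^*c_1=\lambda_1+\delta_1$.
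\end{proposition}

\begin{proof}
Let $\pi\colon\cC\to\Mbar_3$ be the universal curve, let $\cE\subset\cC$ be the
divisor swept out by the tails, and put $\cL=\omega_\pi(\cE)$. Consider a
geometric fibre $C$, obtained from a curve $C'$ by attaching tails at
$n_1,\dots,n_k$. The bundle $\cL$ is trivial on the tails, and on $C'$ it is the
ample bundle $\omega_{C'}(2\sum n_j)$. So $\cL|_\cE$ is pulled back from a line
bundle $\cN$ on $\cD_1$. Restricting to the node, where $\omega_\pi$ is trivial,
identifies $\cN$ with the tangent line of the genus $2$ branch. Now push forward
\begin{equation}\label{eq:Ln}
0\longrightarrow\omega_\pi\otimes\cL^{n-1}\longrightarrow\cL^n
\longrightarrow\cL^n|_\cE\longrightarrow0 .
\end{equation}

For $n\ge2$ the first term has no $H^1$ on fibres. Hence
$\pi_*\cL^n\to\xi_{1*}\cN^n$ is onto, and near $[C]$ the sheaf $R^1\pi_*\cL^n$ is
the sum of the structure sheaves of the $k$ branches of $\Delta_1$. By
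cohomology and base change, $\pi_*\cL^n$ is locally free and its fibre at $[C]$
is a subspace of codimension $k$ in $H^0(C,\cL^n)=H^0(C',\cL^n)$. This subspace
surjects onto $\bigoplus_j\cL^n|_{n_j}$. It contains the image of
$H^0(C,\omega_C\otimes\cL^{n-1})$, which is $H^0(C',\cL^n(-2\sum n_j))$ and has
codimension $2k$.

It follows that $\cL$ is relatively semiample and that
$\widehat\cC=\Proj\bigoplus\pi_*\cL^n$ is flat and projective over $\Mbar_3$. The
structure sheaf of its fibre at $[C]$ is the preimage in $\cO_{C'}$ of a
subalgebra of $\prod\cO_{C'}/\mathfrak m_{n_j}^2$ that maps isomorphically to
$\prod\cO_{C'}/\mathfrak m_{n_j}$. Such a subalgebra is spanned by the
idempotents, so the fibre is $C'$ with a cusp at each $n_j$. This defines $T$
and $q\colon\cC\to\widehat\cC$, with $q_*\cO_\cC=\cO_{\widehat\cC}$.

The bundles $q^*\omega$ and $\cL$ agree away from the irreducible divisor $\cE$
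and both have degree $0$ on tails, so they agree. Thus $\cN$ is as stated and
$T^*E=\pi_*\cL$. Finally \eqref{eq:Ln} with $n=1$ gives \eqref{eq:hodge}, because
the torsion sheaf $\xi_{1*}\cN$ maps to zero in $R^1\pi_*\omega_\pi=\cO$.
\end{proof}

\subsection{Description of $\Mps$ by equations}

\begin{lemma}\label{lem:ring}
Let $R$ be the canonical ring of a pseudostable curve over an algebraically
closed field $k$. The cokernel of $\Sym^2R_1\to R_2$ has dimension at most one.
If $x_1,x_2,x_3$ is a basis of $R_1$ and the image of $y\in R_2$ spans this
cokernel, then $R=k[x_1,x_2,x_3,y]/(F_2,F_4)$, where $F_2,F_4$ is a regular
sequence of degrees $2,4$. The curve misses the vertex $x_1=x_2=x_3=0$.
\end{lemma}

\begin{proof}
Every proper subcurve meets its complement in at least two nodes, so the curve
is numerically $2$-connected. The dualizing sheaf of a numerically $2$-connected
Gorenstein curve other than $\PP^1$ is globally generated
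\cite[Theorem 3.3]{CFHR}. This gives the last assertion.

The section ring $R$ is Cohen--Macaulay, and by Serre duality its canonical
module is $R(1)$. Its Hilbert function is $1,3,6,10,14,\dots$. Dividing by two
sections of $\omega$ without common zeros leaves an Artinian Gorenstein ring
$\bar R$ with Hilbert function $1,1,1,1$. In particular
$\bar R_3=\bar R_1\bar R_2$. So the cokernel has dimension at most one, and
$x_1,x_2,x_3,y$ generate $R$. A Gorenstein ideal of codimension two is a complete
intersection, and the Hilbert function forces the degrees to be $2$ and $4$.
\end{proof}

Let $G=\GL_3\times\gm$. Write $E$ and $L$ for the tautological bundles on $BG$,
and put $M=\det E\otimes L^{-1}$. With $c_i=c_i(E)$, $\ell=c_1(L)$ and
$H=2\ell-c_1$, we have
\[
\CH(BG)=P:=\Lambda[c_1,c_2,c_3,\ell]=\Lambda[c_1,c_2,c_3,H].
\]
Grade $\cS=\Sym(E\oplus L)$ by $\deg E=1$ and $\deg L=2$. A point of the vector
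bundle $\Hom(M,\cS_2)\oplus\Hom(L^2,\cS_4)$ over $BG$ is a pair of equations
\[
F_2=\tau y-Q(x),\qquad F_4=\epsilon y^2+\cdots .
\]
Let $\cV$ be the open substack where $(\tau,\epsilon)\ne(0,0)$, that is, where
the zero scheme $C=\{F_2=F_4=0\}$ misses the vertex. The coordinate $\tau$ has
class $H$ and $\epsilon$ has class $0$, so $\CH(\cV)=P$.

Let $\PP=\Proj\Sym E$. The complement $\TT$ of the vertex in $\Proj\cS$ is the
total space of the line bundle $L^{-1}(2)$ over $\PP$. When $C$ is a curve, its
conormal bundle in $\TT$ is $M(-2)\oplus L^2(-4)$, and adjunction gives a
canonical isomorphism $\omega_C\simeq\cO_C(1)$. The Cohen--Macaulay ring
$\cS/(F_2,F_4)$ is then the canonical ring of $C$, so $C$ is connected of genus
$3$. It has no separating node, because $\omega_C$ is globally generated. Thus
the open substack $\cV^\ps\subset\cV$ where $C$ is a curve with only nodes and
cusps maps to $\Mps$.

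\begin{proposition}\label{prop:model}
Let $\cY$ be a smooth stack over $\Mps$, and let $\cY'=\cY\times_{\Mps}\cV^\ps$.
Then $\cY'\to\cY$ is smooth and surjective, and induces an isomorphism
$\CH(\cY)\simeq\CH(\cY')$. It identifies the classes \eqref{eq:classes} with the
elements of $P$ of the same names.
\end{proposition}

\begin{proof}
Let $\cW$ be the vector bundle $\Hom(L,\cR_2)$ over $\cY\times B\gm$. In this
proof we write $z=c_1(L)$ and keep $\ell,H$ for the classes
\eqref{eq:classes}, so that $\CH(\cW)=\CH(\cY)[z]$. Let $\cW^\circ\subset\cW$ be
the open substack where $\Sym^2E\oplus L\to\cR_2$ is onto. By
Lemma~\ref{lem:ring}, it surjects onto $\cY$, and over it
$\cS\to\bigoplus\cR_n$ is onto. If $\cI$ is the kernel, then $M_2=\cI_2$ and
$M_4=\cI_4/\cS_2\cI_2$ are line bundles, and $c_1(M_2)=z-H$. The curve is
embedded with $\cO(1)=\omega$, so adjunction gives a canonical isomorphism
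\[
M_2\otimes M_4\simeq\det E\otimes L=M\otimes L^2 .
\]
Hence $c_1(M_4)=c_1+H=2\ell$.

A point of $\cY'$ is a point of $\cW^\circ$ together with generators
$F_2\colon M\to\cI_2$ and $F_4\colon L^2\to\cI_4$ of $\cI$ compatible with this
isomorphism. Compatibility determines $F_2$ from $F_4$. So $\cY'$ is an affine
bundle over the $\gm$-torsor of isomorphisms $L^2\simeq M_4$, and
\[
\CH(\cY')=\CH(\cW^\circ)/(z-\ell).
\]

It remains to show that classes supported on $\cW\smallsetminus\cW^\circ$ are
divisible by $z-\ell$. Let $\cH\subset\cY$ be the reduced locus where
$\Sym^2E\to\cR_2$ is not onto. There the cokernel is a line bundle $L_0$; put
$z_0=c_1(L_0)$. Then $\cW\smallsetminus\cW^\circ$ is the subbundle of $\cW|_\cH$
on which $L\to L_0$ vanishes, so its cycles span $(z-z_0)\CH(\cH)[z]$. In
particular $\CH(\cW^\circ|_\cH)=\CH(\cH)$. On $\cW^\circ|_\cH$ we have
$L\simeq L_0$. We also have $M_4\simeq L^2$ there, through the coefficient of
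$y^2$, since the curve misses the vertex and its equation of degree $2$ does not
involve $y$. So $z_0$ and $\ell$ act in the same way on $\CH(\cH)$, and the
projection formula finishes the proof.
\end{proof}

\begin{corollary}\label{cor:H}
The class $T^*H$ is the class of the closed hyperelliptic locus in $\Mbar_3$.
\end{corollary}

\begin{proof}
The class $H$ is represented by the zero divisor of $\det(\Sym^2E\to\cR_2)$. On
$\cV^\ps$ this divisor is $\tau=0$, so it is integral and its general member is
a smooth hyperelliptic curve. The morphism $T$ is an open immersion on $\cU_0$.
The preimage of the divisor does not contain $\Delta_1$, because $T(\Delta_1)$
contains the plane quartics whose only singularity is one cusp.
\end{proof}

From now on we omit $T^*$ from the notation.

\section{The Chow ring of $\Mps$}\label{sec:ps}

By Proposition~\ref{prop:model} we have $\CH(\Mps)=\CH(\cV^\ps)$. We remove the
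complement of $\cV^\ps$ from $\cV$ in two steps. The answer involves the
following elements of $P$:
\begin{equation}\label{eq:polys}
\begin{gathered}
s=c_1^2-2c_2,\qquad \beta_2=c_2+\ell^2,\qquad \beta_3=c_3+c_1\ell^2,\\[2pt]
\begin{aligned}
f_1&=\ell(c_1-2\ell)(c_1-3\ell),\\
f_2&=7\beta_3-(9c_1+5\ell)\beta_2+3(c_1+\ell)(c_1^2+\ell^2),\\
f_3&=H(\beta_3-\ell\beta_2),\\
f_4&=(5c_1-\ell)c_3-6c_1\ell s .
\end{aligned}
\end{gathered}
\end{equation}
We put
\[
K_0=(f_1,f_2,f_3,f_4,s\beta_2,s\beta_3),\qquad K_1=(f_1,f_2,\beta_2,\beta_3).
\]

Let $h=c_1(\cO_\PP(1))$ and $\chi(h)=h^3-c_1h^2+c_2h-c_3$. The pushforward
$\pr_*$ along the $\PP^2$-bundle $\PP$ sends $g\in P[h]$ to the coefficient of
$h^2$ in its remainder modulo $\chi$. So the classes $\pr_*(h^jg)$, $j\ge0$,
generate the same ideal as the three coefficients of that remainder.

\subsection{Relations from singular conics}

Where $\tau=0$, the function $\epsilon$ is invertible. There we write
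$F_4=\epsilon\bigl((y+Q')^2-F\bigr)$, with $Q'$ and $F$ forms in $x$, and use
$\epsilon,Q,Q',F$ as coordinates. The scheme $C$ is the double cover of
$\{Q=0\}$ branched along $F=0$. Let $\widetilde\cB\subset\PP\times_{BG}\cV$ be
defined by
\[
\tau=0,\qquad dQ(x)=0,\qquad F(x)=0 .
\]
Let $\cB$ be its image in $\cV$, and put $\cV^\circ=\cV\smallsetminus\cB$.

\begin{lemma}\label{lem:B}
We have $\cV^\ps\subset\cV^\circ$ and $\CH(\cV^\circ)=P/(f_1,f_3)$. Over
$\cV^\circ$, every point of $C$ at which $dF_2=0$ is a node.
\end{lemma}

\begin{proof}
The condition $dF_2=0$ means that $\tau=0$ and $dQ(x)=0$. Suppose $\tau=0$. If
$Q$ has rank at most one, then the pair lies in $\cB$ and $C$ is not a reduced
curve. If $Q$ has rank two, then over its singular point $C$ has local equations
$uv=0$, $y^2=F(u,v)$. When $F(0,0)\neq0$ this gives two nodes. When $F(0,0)=0$,
the subcurves $u=0$ and $v=0$ share the length two scheme $u=v=y^2=0$, so the
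singularity is neither a node nor a cusp. This proves the first and last
assertions.

A nonempty fibre of $\widetilde\cB\to\cB$ is the zero scheme of $F$ in a linear
subspace of $\PP^2$, so $(*)$ applies. The stack $\widetilde\cB$ is open in a
vector bundle over $\PP$, so its Chow ring is a quotient of $P[h]$. Let
$h,r_2,r_3$ be the Chern roots of $E$ on $\PP$. Then $dQ(x)$ is a section of
$E(1)\otimes M^{-1}$, whose roots are $2h-c_1+\ell$, $\ell-r_3$ and $\ell-r_2$.
The equation $F(x)=0$ has class $4h-2\ell$. Therefore
\[
[\widetilde\cB]=2H\phi\,\gamma(h),\qquad\text{where}\quad
\phi=(\ell-r_2)(\ell-r_3),\quad \gamma(h)=(2h-c_1+\ell)(2h-\ell).
\]
The class $\phi$ is a monic quadratic in $h$, and
$(h-\ell)\phi=-\chi(\ell)=\beta_3-\ell\beta_2$. Since $\gamma(h)-\gamma(\ell)$ is
$h-\ell$ times a linear polynomial, we get
\[
\pr_*[\widetilde\cB]=2H\gamma(\ell)=2f_1,\qquad
\pr_*\bigl(h^j(h-\ell)[\widetilde\cB]\bigr)=2f_3\,\pr_*(h^j\gamma).
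\]
For $j=0$ the second class is $8f_3$.
\end{proof}

\subsection{The locus of cusps}

Let $\Sigma$ be the stack of pairs $(F_2,x)$ with $x\in\TT$, $F_2(x)=0$ and
$dF_2(x)\ne0$. It is open in a vector bundle over $\TT$. Let $\Omega_\Sigma$ be
the rank two bundle whose fibre is the cotangent plane of the surface $F_2=0$ at
$x$.

\begin{definition}
Let $\cZ$ be the stack of quadruples $(F_2,F_4,x,V)$, where
$(F_2,F_4)\in\cV^\circ$, $(F_2,x)\in\Sigma$, and $V\subset\Omega_\Sigma$ is a
line such that the $2$-jet at $x$ of $F_4$, restricted to the surface $F_2=0$,
lies in $V^2\subset\Sym^2\Omega_\Sigma$. Let $\cZ_0\subset\cZ$ be the divisor
where this jet is zero. We write $\nu\colon\cZ\to\cV^\circ$ for the projection
and put $\cZ^\ps=\nu^{-1}(\cV^\ps)$.
\end{definition}

Thus $\cZ^\ps$ parametrizes points of $\cV^\ps$ together with a cusp, and it is
disjoint from $\cZ_0$. By Lemma~\ref{lem:B}, the image of $\nu$ contains
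$\cV^\circ\smallsetminus\cV^\ps$.

In the chart $x_3=1$, the forms of degree $4$ include all polynomials of degree
at most $2$ in $x_1,x_2,y$. So \emph{the $2$-jet of $F_4$ at any point of $\TT$
can be prescribed freely}. In particular $\cZ$ is open in a vector bundle over a
$\PP^1$-bundle over $\Sigma$. Put $v=c_1(V)$ and $w=2\ell-4h$. Then
$[\cZ_0]=2v-w$, and hence
\begin{equation}\label{eq:Zgen}
\CH(\cZ)=P[h]\cdot1+P[h]\cdot[\cZ_0].
\end{equation}

\begin{lemma}\label{lem:class}
The morphism $\nu$ is proper. For $g\in P[h]$ we have $\nu_*(g\,[\cZ_0])=0$ and
\[
\nu_*g=4\,\pr_*\bigl((6sh^2+ah+b)\,g\bigr),
\]
where $a=14c_3-(6c_1-2\ell)c_2-(c_1-\ell)\ell H$ and $b=(5c_1-\ell)c_3$. In
particular $\nu_*1=24s$.
\end{lemma}

\begin{proof}
Let $\cX\subset\TT\times_{BG}\cV^\circ$ be the universal zero scheme. It is open
in a vector bundle over $\TT$, so it is smooth. Let $N\subset\cX$ be the
degeneracy scheme of the Jacobian map
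\[
M(-2)\oplus L^2(-4)\longrightarrow\Omega_\TT ,
\]
and let $\Omega$ be the target minus the source in $K$-theory. The locus
$dF_2=0$ has codimension three in $\cX$. Away from it, $N$ is the locus where the
$1$-jet of $F_4$ on the surface $F_2=0$ vanishes. So $N$ has codimension two, and
$[N]=c_2(\Omega)$ by Porteous' formula.

By Lemma~\ref{lem:B}, the Jacobian has rank exactly one on $N$. The Hessian maps
its kernel to the symmetric square of its cokernel, so the discriminant of the
Hessian is a section of $(\det\Omega)^2$. It does not vanish at nodes, so its
zero scheme $\overline\cZ$ lies in the locus $dF_2\ne0$. Since $2$-jets can be
prescribed freely, $\overline\cZ$ is an integral divisor in $N$. The stack $\cZ$
is closed in a $\PP^1$-bundle over $\overline\cZ$, so $\nu$ is proper. The map
$\cZ\to\overline\cZ$ is an isomorphism where the Hessian is nonzero, and it
contracts $\cZ_0$ along projective lines. Thus $\cZ_0$ pushes forward to zero,
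and $\cZ$ pushes forward to $2c_1(\Omega)c_2(\Omega)$ in $\CH(\cX)$.

The finite map $\cX\to\PP\times_{BG}\cV^\circ$ is birational onto the zero
divisor of the resultant $\tau^2F_4(x,Q/\tau)=\epsilon Q^2+\tau(\cdots)$. This
divisor has class $2(2h-c_1+\ell)$. Hence
\[
\nu_*g=4\,\pr_*\bigl((2h-c_1+\ell)\,c_1(\Omega)\,c_2(\Omega)\,g\bigr).
\]
Now $\Omega=E(-1)-\cO+L(-2)-M(-2)-L^2(-4)$. This gives $c_1(\Omega)=h$ and
\begin{align*}
2\ch_2(\Omega)&=(s-2c_1h+3h^2)-3(\ell-2h)^2-(c_1-\ell-2h)^2,\\
c_2(\Omega)=\tfrac12h^2-\ch_2(\Omega)&=7h^2-(c_1+4\ell)h+c_2+\ell H .
\end{align*}
Modulo $\chi$, the product $(2h-c_1+\ell)\,c_2(\Omega)$ is
\[
(5c_1-\ell)h^2+(c_1^2+c_1\ell-12c_2)h+14c_3-(c_1-\ell)(c_2+\ell H).
\]
Multiplying by $h$ and reducing once more gives $6sh^2+ah+b$.
\end{proof}

\begin{lemma}\label{lem:points}
Every nonempty fibre of $\nu$ over a field-valued point has a closed point of
degree at most $4$.
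\end{lemma}

\begin{proof}
The fibres of $\cZ\to\overline\cZ$ are points or projective lines, so it suffices
to consider the fibre of $\overline\cZ$. All the degrees below are at most $9$,
hence smaller than the characteristic when that is positive, and no inseparable
extensions occur.

Suppose $\tau\ne0$, so that $C$ is the zero scheme of a quartic form on $\PP^2$.
If the form is zero or has a repeated factor, the fibre contains a line or a
conic, and hence a point of degree at most $2$. Otherwise the singular scheme of
$C$ is finite and cut out by cubics, so it has length at most $9$. A singular
point which is not a node contributes at least $2$ to this length. So the fibre
has at most four geometric points.

Suppose $\tau=0$. Then the fibre is the set of smooth points of the conic $Q=0$
at which $F$ vanishes to order at least $3$. As we are outside $\cB$, this is
either a whole smooth conic or at most two geometric points in a divisor of
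degree $8$.
\end{proof}

\begin{lemma}\label{lem:cusp}
In $\CH(\cZ^\ps)$ we have $h=-\ell$ and $\beta_2=\beta_3=0$.
\end{lemma}

\begin{proof}
Put $u=c_1(\Omega_\Sigma/V)$. At a cusp, the quadratic part of $F_4$ on the
surface $F_2=0$ is a nonzero element of $V^2$, and its cubic part has nonzero
image in $(\Omega_\Sigma/V)^3$. Both of these line bundles are therefore
isomorphic to $L^2(-4)$, so $2v=3u=w$. In $K$-theory we have
\begin{equation}\label{eq:K}
E(-1)+L(-2)=\cO+M(-2)+\Omega_\Sigma .
\end{equation}
First Chern classes give $u+v=h+w$, whence $w=-6h$. Thus $h=-\ell$, $u=2\ell$ and
$v=3\ell$. Twisting \eqref{eq:K} by $\cO(1)$ and taking total Chern classes gives
\[
c(E)(1+2\ell)=(1-\ell)(1+c_1)(1+\ell)(1+2\ell).
\]
So $c_2=-\ell^2$ and $c_3=-c_1\ell^2$.
\end{proof}

To show that there are no unexpected relations on $\cZ^\ps$, we test against
curves of genus $2$.

\begin{lemma}\label{lem:K1}
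The homomorphism $P\to\CH(\cD_1)$ induced by $T\circ\xi_1$ factors through
$\CH(\cZ^\ps)$. It takes values in $\CH(\Mbar_{2,1})$, with
\begin{equation}\label{eq:rho1}
\ell\longmapsto\psi_1,\qquad c_1\longmapsto\lambda_1+\delta'_{(1)}-\psi_1,
\end{equation}
where $\lambda_1$ is the Hodge class of $\Mbar_{2,1}$. If its kernel contains
$K_1$, then its kernel equals $K_1$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:model} to $\cY=\cD_1$. The distinguished cusp gives a
morphism $\cY'\to\cZ^\ps$ over $\cV^\ps$, and this is the required factorization.
By Proposition~\ref{prop:T}, $h$ pulls back to $-\psi_1$, and $c_1$ pulls back to
$(\lambda_1+t_1)+(\delta'_{(1)}+d_1)$. With Lemma~\ref{lem:cusp}, this gives
\eqref{eq:rho1} and shows that the image lies in $\CH(\Mbar_{2,1})$.

Assume now that the kernel contains $K_1$. The ring
\[
B=P/K_1=\Lambda[c_1,\ell]\big/
\bigl(\ell(c_1-2\ell)(c_1-3\ell),\ (c_1+\ell)(c_1^2+\ell^2)\bigr)
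\]
is a complete intersection, so it has no embedded primes. At $c_1=2\ell$ and at
$c_1=3\ell$ the second equation becomes $15\ell^3$ and $40\ell^3$. So the minimal
primes are $(c_1,\ell)$, $\mathfrak p=(5,c_1-2\ell)$ and
$\mathfrak q=(5,c_1-3\ell)$, and $B$ is reduced at the last two. Therefore $B$
embeds in $(B\otimes\QQ)\times B/\mathfrak p\times B/\mathfrak q$. We show that
an element of the kernel dies in each factor.

The ring $B\otimes\QQ$ is Artinian Gorenstein with socle in degree $4$. The class
$\ell^4$ maps to $\psi_1^4$, which has degree $1/1152$. So the socle survives,
and $B\otimes\QQ$ injects into $\CH(\Mbar_{2,1})\otimes\QQ$.

Let $\mu_5$ act on the curve $y^2=x^5+1$ by scaling $x$. The forms $dx/y$ and
$x\,dx/y$ have weights $z$ and $2z$ in $\CH(B\mu_5)=\Lambda[z]/(5z)$, so
$\lambda_1=3z$. The first form is nonzero at $(0,1)$ and the second at infinity.
Marking these fixed points gives two morphisms $B\mu_5\to\Mbar_{2,1}$, under
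which $(c_1,\ell)$ becomes $(2z,z)$ and $(z,2z)$. The resulting maps
$B\to\mathbb F_5[z]$ have kernels $\mathfrak p$ and $\mathfrak q$.
\end{proof}

\subsection{The excision}

\begin{theorem}\label{thm:ps}
We have $\CH(\Mps)=P/K_0$. The kernel of $P\to\CH(\Mbar_{2,1})$ is $K_1$, and it
contains $K_0$.
\end{theorem}

\begin{proof}
Let $K_0'\subset K_1'$ be the kernels of the maps from $P$ to $\CH(\cV^\ps)$ and
to $\CH(\cZ^\ps)$. The first map is surjective. By Lemma~\ref{lem:points} and
$(*)$, every class on $\cV^\circ\smallsetminus\cV^\ps$ is the pushforward of a
class on $\cZ\smallsetminus\cZ^\ps$. The localization sequences of $\cV^\circ$
and $\cZ$ therefore give
\[
K_0'/(f_1,f_3)=\nu_*\ker\bigl(\CH(\cZ)\to\CH(\cZ^\ps)\bigr).
\]
By \eqref{eq:Zgen} and Lemma~\ref{lem:cusp}, the kernel on the right is
\[
P[h]\cdot[\cZ_0]+P[h]\cdot(h+\ell)+K_1'\cdot1 .
\]
By Lemma~\ref{lem:class}, the first summand pushes forward to $0$ and the last to
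$sK_1'$. The middle one pushes forward to the ideal generated by the coefficients
of $(h+\ell)(6sh^2+ah+b)$ modulo $\chi$. These coefficients are
\begin{align*}
a+6s(c_1+\ell)&=f_1+2f_2,\\
b+a\ell-6sc_2&=\ell(f_1+2f_2)+f_4-6s\beta_2,\\
b\ell+6sc_3&=\ell f_4+6s\beta_3 .
\end{align*}
Since $\beta_2,\beta_3\in K_1'$, we conclude that $K_0'=K_0+sK_1'$.

In particular $f_1,f_2\in K_0'\subset K_1'$, so $K_1\subset K_1'$. By
Lemma~\ref{lem:K1}, both $K_1'$ and the kernel of $P\to\CH(\Mbar_{2,1})$ equal
$K_1$. As $sK_1\subset K_0$, we get $K_0'=K_0$.
\end{proof}

\section{The Chow ring of $\Mbar_3$}\label{sec:main}

We first study $\CH(\Mbar_3)$ as a module over $P$. Three more relations then
determine the product, and we end with the comparison with \cite{Per}.

\subsection{Generators and the module structure}

Put $K_2=K_1+(c_1+\ell)$ and $K_3=K_2+(\ell)$. Then
$P/K_2=\Lambda[\ell]/(\ell^3)$ and $P/K_3=\Lambda$.

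\begin{lemma}\label{lem:inj}
The map
\[
\Psi\colon\bigoplus_{k=0}^3P/K_k\longrightarrow\CH(\Mbar_3),\qquad
(a_k)\longmapsto\sum_ka_k\delta_{(k)},
\]
is well defined and injective.
\end{lemma}

\begin{proof}
Let $\rho_k\colon P\to\CH(\cD_k)$ be the pullback along $T\circ\xi_k$. We claim
that $\rho_k$ takes values in $\CH(\Mbar_{3-k,k})$ and has kernel $K_k$.

For $k=0$ this follows from Theorem~\ref{thm:ps} and Lemma~\ref{lem:app}. The
lemma applies because an automorphism of $C$ acting trivially on $T(C)$ is a
product of automorphisms of the pointed tails, and so has order dividing $12$.
For $k=1$ the claim is Lemma~\ref{lem:K1} and Theorem~\ref{thm:ps}.

For $k\ge2$, the morphism $\xi_k$ factors through $\xi_1$ in $k$ ways. So
$\rho_k$ kills $K_1$, and $\rho_k(\ell)=\psi_j$ for every $j$. Also
$\rho_k(c_1)=\lambda_1+\delta'_{(1)}-\sum\psi_j$ by \eqref{eq:excess}. On
$\Mbar_{1,2}$ we have $\psi_j=\lambda_1+\delta'_{(1)}$, so $\rho_2(c_1+\ell)=0$.
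Since $\psi_1^2$ has degree $1/24$, the kernel of $\rho_2$ is exactly $K_2$.
Finally $\Mbar_{0,3}$ is a point. This proves the claim.

Now $k!\,a\,\delta_{(k)}=\xi_{k*}\rho_k(a)$, so $\Psi$ is well defined. Suppose
that $\sum_{i\le k}a_i\delta_{(i)}=0$. Pull back by $\xi_k$ and take the
coefficient of $t_1\cdots t_k$ in \eqref{eq:kunneth}. By \eqref{eq:excess} this
coefficient is $(-1)^k\rho_k(a_k)$. So $a_k\in K_k$, and descending induction on
$k$ proves injectivity.
\end{proof}

Write $P[\delta]=P[\delta_1,\delta_{1,1},\delta_{1,1,1}]$ for the polynomial ring.

\begin{lemma}\label{lem:gen}
The map $P[\delta]\to\CH(\Mbar_3)$ is surjective. The kernel of the restriction
$\CH(\Mbar_3)\to\CH(\cU_0)$ is the ideal generated by
$\delta_1,\delta_{1,1},\delta_{1,1,1}$.
\end{lemma}

\begin{proof}
The closure of $\cU_k$ has class $\delta_{(k)}$. By localization and the
projection formula, it suffices to show that $P[\delta]$ surjects onto each
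$\CH(\cU_k)$. For $k=0$ this holds because $\cU_0$ is open in $\Mps$.

For $k\ge1$, write $\xi_k^{-1}(\cU_k)=\cM_k^\circ\times(\Mbar_{1,1})^k$. We claim
that $P$ surjects onto $\CH(\cM_k^\circ)$.
\begin{itemize}
\item The stack $\cM_1^\circ$ is the universal curve over
$\Mbar_2\smallsetminus\Delta_1$. The latter is the stack of curves $y^2=f(x)$
with $f$ a binary sextic without triple roots, and is open in a vector bundle
over $B\GL_2$ \cite{Vis,Lar}. Choosing $x$, then $y$, then $f$ shows that
$\cM_1^\circ$ is open in an affine bundle over a line bundle over the
$\PP^1$-bundle on $B\GL_2$. So its Chow ring is generated by $\psi_1=\ell$ and
$\lambda_1=c_1+\ell$.
\item The stack $\cM_2^\circ$ is the universal affine Weierstrass curve
$y^2=x^3+a_4x+a_6$. Solving for $a_6$ shows that it is open in
$[\mathbb A^3/\gm]$. So its Chow ring is generated by $\lambda_1=\ell$.
\item The stack $\cM_3^\circ$ is a point.
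\end{itemize}
Since $t_j=-\ell-d_j$, the $S_k$-equivariant map
$P[d_1,\dots,d_k]\to\CH(\xi_k^{-1}\cU_k)$ is surjective. As $k!$ is invertible,
it is surjective on invariants, and $\CH(\cU_k)$ injects into the invariants. By
\eqref{eq:excess}, the elementary symmetric functions of the $d_j$ are the
restrictions of the $\delta_{(i)}$.
\end{proof}

\subsection{Explicit description of the relations}

With $p_n$ as in \eqref{eq:newton}, put
\begin{equation}\label{eq:theta}
\theta_0=p_2+2\ell p_1+s,\qquad
\theta_1=p_3+2\ell p_2+\ell^2p_1,\qquad
\theta_2=p_4+2\ell p_3+\ell^2p_2 .
\end{equation}

\begin{lemma}\label{lem:theta}
The classes $\theta_0,\theta_1,\theta_2$ vanish in $\CH(\Mbar_3)$. In
$\CH(\Mbar_3)\otimes\QQ$ we have
\begin{equation}\label{eq:change}
\begin{gathered}
c_1=\lambda_1+\delta_1,\qquad
c_2=\lambda_2+(c_1+\ell)\delta_1-\delta_{1,1},\\
c_3=\lambda_3+c_1\ell\delta_1-\ell\delta_{1,1}+\delta_{1,1,1}.
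\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
On $\cD_1$ we have $(d_1+\ell)^2=t_1^2=0$. Pushing forward this relation and its
product with $d_1$ gives $\theta_1=\theta_2=0$.

Next we work rationally. Riemann--Roch for $\xi_1$, applied to
\eqref{eq:hodge}, gives
\[
\ch(E)-\ch(\HH)=e^{-\ell}\,\xi_{1*}\frac{1-e^{-d_1}}{d_1}
=e^{-\ell}\bigl(p_1-\tfrac12p_2+\tfrac16p_3-\cdots\bigr).
\]
By Newton's identities, the right side is
$\sum_j(e^{-\ell}-e^{-\ell-z_j})$, where $z_1,z_2,z_3$ are formal roots whose
elementary symmetric functions are the $\delta_{(i)}$. Hence
\[
c(\HH)=c(E)\prod_j\frac{1-\ell-z_j}{1-\ell}
=c(E)\sum_i\frac{(-1)^i\delta_{(i)}}{(1-\ell)^i}.
\]
Expanding, and using $\delta_1\beta_2=\delta_{1,1}(c_1+\ell)=0$, we obtain
\eqref{eq:change}. It follows that $\theta_0=\lambda_1^2-2\lambda_2$ rationally,
and this class is rationally zero by Mumford's relation \cite[\S5]{Mum}.

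It remains to lift $\theta_0=0$ to coefficients in $\Lambda$. The class
$24s=\nu_*1$ is supported on curves that are not nodal. By
Proposition~\ref{prop:model}, $s$ therefore vanishes on $\cU_0$. By
Lemma~\ref{lem:gen} we can write
\[
s=a_1\delta_1+a_2\delta_{1,1}+a_3p_2,
\]
with $a_1\in P$ linear and $a_2,a_3\in\Lambda$. Rationally $p_2=-s-2\ell\delta_1$,
so rationally
\[
(1+a_3)s-(a_1-2a_3\ell)\delta_1-a_2\delta_{1,1}=0 .
\]
The map $\Psi\otimes\QQ$ is injective, and $K_0,K_1,K_2$ begin in degrees
$3,2,1$. Hence $a_3=-1$, $a_1=-2\ell$ and $a_2=0$, which says that $\theta_0=0$.
\end{proof}

\begin{theorem}\label{thm:main}
In $\Lambda[\lambda_1,\lambda_2,\lambda_3,\delta_1,\delta_{1,1},\delta_{1,1,1},H]$,
put $\ell=(\lambda_1+\delta_1+H)/2$, and define the other symbols by
\eqref{eq:change}, \eqref{eq:newton}, \eqref{eq:polys} and \eqref{eq:theta}. Then
$\CH(\Mbar_3)$ is the quotient of this ring by the ideal $J$ with the following
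generators:
\[
\begin{array}{ll}
\text{codimension }2\colon\quad & \theta_0;\\[2pt]
\text{codimension }3\colon & f_1,\quad f_2,\quad \theta_1,\quad
   \delta_1\beta_2,\quad \delta_{1,1}(c_1+\ell);\\[2pt]
\text{codimension }4\colon & f_3,\quad f_4,\quad \theta_2,\quad
   \delta_1\beta_3,\quad \delta_{1,1}\beta_2,\quad \delta_{1,1,1}\ell;\\[2pt]
\text{codimension }5\colon & \delta_{1,1}\beta_3 .
\end{array}
\]
\end{theorem}

\begin{proof}
The triangular substitution \eqref{eq:change} identifies the polynomial ring with
$P[\delta]$. By Lemmas~\ref{lem:inj}, \ref{lem:gen} and~\ref{lem:theta}, we have
a surjection $P[\delta]/J\to\CH(\Mbar_3)$.

We claim that $K_k\delta_{(k)}\subset J$ for every $k$. The relations $\theta_0$
and $\theta_1$ put $s$ and $\delta_{1,1,1}$ in $J+(\delta_1,\delta_{1,1})$. So
$J$ contains $s\beta_j$ and $\delta_{1,1,1}\beta_j$ for $j=2,3$. Hence it
contains $K_0$, and it contains $K_1\delta_{(k)}$ for $k\ge1$. The only element
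left to check is $(c_1+\ell)\delta_{1,1,1}$. Multiply the identity
\[
\theta_1-\delta_1\theta_0
=3\delta_{1,1,1}-(\delta_1+4\ell)\delta_{1,1}+(2\beta_2-c_1^2-\ell^2)\delta_1
\]
by $c_1+\ell$. Since $(c_1+\ell)(c_1^2+\ell^2)\in K_1$, the claim follows.

Modulo the elements of $P$ of positive degree, $P[\delta]/J$ becomes
\[
\Lambda[\delta_1,\delta_{1,1},\delta_{1,1,1}]/(p_2,p_3,p_4)
=\Lambda[\delta_1]/(\delta_1^4),
\]
in which $\delta_{(k)}=\delta_1^k/k!$. By the graded Nakayama lemma, the four
classes $\delta_{(k)}$ generate $P[\delta]/J$ as a $P$-module. We thus have
surjections
\[
\bigoplus_kP/K_k\longrightarrow P[\delta]/J\longrightarrow\CH(\Mbar_3).
\]
Their composite $\Psi$ is injective, so both are isomorphisms.

Finally we must check that the variables $\lambda_i$ map to the Hodge classes,
that is, that \eqref{eq:change} holds with coefficients in $\Lambda$. It suffices
to show that $\CH(\Mbar_3)$ has no torsion in degrees at most $3$. In these
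degrees, $\Psi$ presents it as a free $\Lambda$-module modulo the span of $f_1$,
$f_2$, $\delta_1\beta_2$ and $\delta_{1,1}(c_1+\ell)$. These four elements remain
linearly independent modulo every prime $p\ge5$: indeed $f_1$ contains
$c_1^2\ell$ and no multiple of $c_1^3$, while $f_2$ contains $3c_1^3$. So the
quotient is torsion-free.
\end{proof}

\subsection{The comparison with Pernice's relations}

Theorem~\ref{thm:main} gives a presentation with two fewer relations in
codimension $4$ than \cite[Theorem 3.4.1]{Per}. We now recover the particular
generators listed there. We take the polynomials called $k$ and $m(1)$ from
\cite[\S2.6]{Per}, the polynomials $\delta_1^c$ and $\delta_{1,1}^c$ from
\cite[\S3.3]{Per}, and the classes $[\mathcal A_n]$ and $[\mathcal A_3^1]$ from
\cite[\S3.4]{Per}. (The list in \S3.4 repeats $k_1(1)$, $k_h$ and
$\delta_{1,1}^c$ with misprints.)

\begin{proposition}
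The fifteen polynomials of \cite[Theorem 3.4.1]{Per} generate $J$.
\end{proposition}

\begin{proof}
All the identities below are obtained by substituting \eqref{eq:change} and
expanding. First,
\begin{gather*}
k_1(1)=\delta_1\beta_2,\qquad k_{1,1}(2)=2\delta_{1,1}(c_1+\ell),\\
k_{1,1,1}(1)=\delta_{1,1,1}c_1,\qquad k_{1,1,1}(4)=\delta_{1,1,1}H .
\end{gather*}
Modulo these four elements,
\begin{gather*}
k_1(2)\equiv\delta_1\beta_3,\qquad k_{1,1}(1)\equiv-\delta_{1,1}\beta_2,\qquad
\delta_1^c\equiv24\theta_1,\\
k_{1,1}(3)\equiv\delta_{1,1}\beta_3+(c_1\delta_{1,1}+\delta_{1,1,1})\beta_2 .
\end{gather*}
Let $J_0\subset J$ be the ideal generated by $\delta_{1,1}(c_1+\ell)$,
$\delta_{1,1,1}c_1$, $\delta_{1,1,1}\ell$ and the $\delta_{(k)}\beta_j$ with
$k\ge1$. Since $\delta_{1,1,1}\in(\theta_1,\delta_1,\delta_{1,1})$, the eight
polynomials above generate $J_0+(\theta_1)$. Modulo $J_0$, the other seven are
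\begin{gather*}
[\mathcal A_2]\equiv24\theta_0,\qquad
\delta_{1,1}^c\equiv24(\theta_2-\delta_1\theta_1+\delta_{1,1}\theta_0),\\
[\mathcal A_3^1]\equiv2f_1,\qquad [\mathcal A_3]\equiv8f_2,\qquad k_h\equiv f_3,\\
m(1)\equiv8f_4-52f_3+16\ell f_2-\tfrac29(321c_1+119H)f_1,\\
[\mathcal A_4]\equiv-56f_3+16\ell f_2-\tfrac{20}{81}(3c_1+H)f_1 .
\end{gather*}
To check a congruence modulo $J_0$, it is enough to check it modulo each of the
four ideals
\begin{gather*}
(\delta_1,\delta_{1,1},\delta_{1,1,1}),\qquad
(\beta_2,\beta_3,\delta_{1,1},\delta_{1,1,1}),\\
(\beta_2,\beta_3,c_1+\ell,\delta_{1,1,1}),\qquad(\beta_2,\beta_3,c_1,\ell),
\end{gather*}
whose intersection is $J_0$. The congruences show that all fifteen polynomials
lie in $J$. As $2$, $8$ and $24$ are units, they also show that the ideal these
polynomials generate contains $\theta_0,\theta_2,f_1,f_2,f_3,f_4$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

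\appendix
\section{Pullback along a birational morphism}

For a representable morphism the following lemma is the projection formula. The
morphism $T$ is not representable, so we pass through a coarse space.

\begin{lemma}\label{lem:app}
Let $f\colon\cX\to\cY$ be a birational morphism of smooth, proper, irreducible
Deligne--Mumford quotient stacks over $\kappa$. Suppose that the kernel of
$\mathrm{Aut}(x)\to\mathrm{Aut}(f(x))$ has exponent dividing $12$ for every
geometric point $x$. Then $f^*\colon\CH(\cY)\to\CH(\cX)$ is injective.
\end{lemma}

\begin{proof}
Let $\alpha\in\CH^d(\cY)$ satisfy $f^*\alpha=0$. Choose an algebraic space $Y$,
open in a vector bundle over $\cY$, with $\CH^d(Y)=\CH^d(\cY)$. The stack
$\cX_Y=\cX\times_\cY Y$ is proper and birational over $Y$, and its automorphism
groups have exponent dividing $12$.

Let $W$ be a vector bundle on $\cX_Y$ on which these groups act faithfully. Let
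$\mathcal P\to\cX_Y$ be the projective bundle of $(W\oplus\cO)^{\oplus(d+1)}$,
say of relative dimension $r$. Each eigenspace of a nontrivial automorphism has
codimension greater than $d$. So the open substack
$\mathcal P^\circ\subset\mathcal P$ with trivial stabilizers has complement of
codimension greater than $d$. Let $X$ be the coarse space of $\mathcal P$, and
let $g\colon X\to Y$ be the induced proper map. The stack $\mathcal P$ is tame
and its stabilizers act trivially on $\cO(12)$, so $\cO(12)$ descends to a line
bundle $A$ on $X$.

Since $Y$ is smooth, $\alpha$ acts on the Chow groups of spaces over $Y$,
compatibly with proper pushforward and Chern classes. The class $\alpha\cap[X]$
has codimension $d$ and vanishes on the open subspace $\mathcal P^\circ$, so it
vanishes on $X$. The generic fibre of $g$ is a projective space of dimension $r$
on which $A$ has degree $12$. Therefore
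\[
0=g_*\bigl(c_1(A)^r\cap\alpha\cap[X]\bigr)
=\alpha\cap g_*\bigl(c_1(A)^r\cap[X]\bigr)=12^r\alpha ,
\]
and $\alpha=0$.
\end{proof}

\end{document}
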